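# The law of the smoothed periodogram of a stationary time series in function space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint law of the smoothed periodogram of a stationary functional time series over the whole frequency range, up to an error that vanishes in total variation. The series may be nonlinear and non-Gaussian, and is observed in Gaussian white noise of any fixed level. The periodogram of $T$ observations is pooled over bands of about $K$ Fourier frequencies, where $T^{\eta}\le K\le T^{1-\eta}$ and $\eta>0$ is arbitrary. We show that the law of the pooled ordinates is mutually contiguous with Whittle's model of independent Wishart operators, and we find the likelihood ratio. Asymptotically it is that of a Gaussian change of covariance, determined by one slice of the fourth-order spectrum. Thus the Whittle model is exact in total variation if and only if this slice vanishes, and two series with the same spectral density operator and the same slice cannot be distinguished by any function of the estimator. No finite-dimensional projection and no condition on the decay of eigenvalues is needed.

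## 1. Introduction

Frequency domain inference rests on one approximation. The discrete Fourier transform is treated as a collection of independent Gaussian variables, and averages of the periodogram over disjoint bands as independent Wishart variables [Whittle (1953), Brillinger (2001)]. Panaretos and Tavakoli (2013) brought this approach to functional data. They proved Gaussian limits for the functional discrete Fourier transform (fDFT) and for the smoothed periodogram operator at finitely many frequencies, and noted that the number of frequencies cannot grow with $T$ in their theory. Their assumptions were later weakened by Cerovecki and Hörmann (2017), following Peligrad and Wu (2010), and by van Delft (2020).

An estimator of the spectral density operator is, however, used as a whole function of frequency. Bandwidth selection, simultaneous tests and harmonic principal components all depend on its joint law over a growing number of bands. For non-Gaussian series this law has been studied one statistic at a time. There are results for maxima [Davis and Mikosch (1999), Liu and Wu (2010)], for nonlinear sums [Velasco (2000), Faÿ, Moulines and Soulier (2002)], and for spectral means, whose variance involves the fourth-order spectrum [Brillinger (2001), Dahlhaus and Janas (1996), Rademacher, Kreiss and Paparoditis (2026)]. General Gaussian couplings for dependent vectors reach dimensions of order about $T^{1/2}$ [Liu, Yang and Zhou (2025)].

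For scalar Gaussian series there are results that cover all statistics at once: the contiguity theorem of Choudhuri, Ghosal and Roy (2004) and the asymptotic equivalence theorem of Golubev, Nussbaum and Zhou (2010). Such statements fail for non-Gaussian data, because the Fourier transform essentially determines the observations. Tang et al. (2023) discuss this obstacle.

In this paper we show that the obstacle disappears once the periodogram is smoothed, even slightly. We pool it over bands of about $T^\eta$ frequencies, for any $\eta>0$, and keep every band. Theorem 2.2 gives the likelihood ratio of the resulting $T^{1-\eta}$ operators with respect to the Whittle model. Contiguity, the limiting total variation distance, and a transfer rule for arbitrary statistics follow (Corollary 2.3). The signal needs only moment and weak dependence conditions. We also assume additive Gaussian noise, and Section 5 shows that the theorem is false without it in infinite dimensions. To our knowledge the result is new even for scalar linear series.

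The proof does not approximate the fDFT by a Gaussian vector. It uses the fact that the pooled periodogram is unchanged by unitary mixing of the frequencies within each band. We combine the differential identities expressing this invariance with a cumulant expansion along a Gaussian interpolation. The cumulant method is due to Barbour (1986) and was developed by Lytova and Pastur (2009) and Brailovskaya and van Handel (2024). Identities derived from invariance are familiar in random matrix theory [Guionnet (2019)]. Here they yield a contracting recursion which removes every cumulant except a part of the fourth. That part is summed by analytic continuation.

Section 2 states the results. Section 3 develops the properties of invariant functions of the fDFT, and Section 4 identifies the likelihood ratio. Section 5 discusses the assumptions, and Section 6 contains two technical lemmas.

## 2. Spectral characteristics of noisy functional data

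Let $H$ be a separable real Hilbert space, such as $L^2([0,1],\mathbb R)$, with a fixed orthonormal basis and complexification $H_{\mathbb C}$. We identify operators with their matrices, and Hilbert–Schmidt operators with elements of $H_{\mathbb C}\otimes H_{\mathbb C}$. Tensors carry their Hilbert norm $\|\cdot\|$. The letter $C$ denotes constants that do not depend on $T$.

### 2.1. The spectral density operator and the fourth-order spectrum

The signal is a sequence $X_t=g((\varepsilon_{t+s})_{s\in\mathbb Z})$ in $H$, where the $\varepsilon_t$ are i.i.d. Put $X_t^{[m]}=\mathbb E[X_t\mid\varepsilon_s:|s-t|\le m/2]$, which is an $m$-dependent sequence.

**Condition A.** For every $q$, we have $\mathbb E\|X_0\|^q<\infty$ and $\mathbb E\|X_0-X_0^{[m]}\|^2=O(m^{-q})$.

Frequency zero will not be used, so we take $\mathbb EX_0=0$. By Hölder's inequality, the approximation in Condition A holds in every $L^p$. A joint cumulant of $r$ terms of $X^{[m]}$ vanishes when their times span more than $(r-1)m$. Hence the cumulants of $X$ decay faster than any power of this span, and the following are smooth functions:
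$$
\mathscr F_\omega=\sum_h\mathbb E[X_h\otimes X_0]e^{-\mathrm ih\omega},\qquad
\kappa(\omega,\omega')=\sum_{h_1,h_2,h_3}\operatorname{cum}(X_{h_1},X_{h_2},X_{h_3},X_0)\,e^{-\mathrm i(h_1-h_2)\omega-\mathrm ih_3\omega'}.
$$
The first is $2\pi$ times the spectral density operator. It is nonnegative, with bounded trace. The second takes values in $H_{\mathbb C}^{\otimes4}$ and is the slice of the fourth-order spectrum at $(\omega,-\omega,\omega',-\omega')$.

We observe
$$
Y_t=X_t+\sigma W_t,\qquad t=0,\dots,T-1,
$$
where $\sigma>0$ is fixed and the coordinates of the $W_t$ are i.i.d. standard normal, independent of $X$. Write $\Gamma_\omega=\mathscr F_\omega+\sigma^2\mathrm{Id}$.

### 2.2. The pooled periodogram and the Whittle model

Let $\omega_j=2\pi j/T$ and $\widetilde Y_j=T^{-1/2}\sum_tY_te^{-\mathrm it\omega_j}$. Partition $\{1,\dots,\lfloor (T-1)/2\rfloor\}$ into intervals $b$, called *pools*, with $K\le|b|\le2K$. The *pooled periodogram* is the family $\mathscr P=(\mathscr P_b)_b$ of matrices
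$$
\mathscr P_b=\sum_{j\in b}\widetilde Y_j\widetilde Y_j^{\,*}.
$$
Up to normalisation, $\mathscr P_b$ is the smoothed periodogram with uniform weights on $b$. Denote the law of $\mathscr P$ by $P_T$.

Let $\mathscr F_b$ and $\Gamma_b$ be the averages of $\mathscr F_{\omega_j}$ and $\Gamma_{\omega_j}$ over $j\in b$. In the *Whittle model* the $\widetilde Y_j$ are independent circular complex Gaussian variables, with covariance $\Gamma_b$ for $j\in b$. The $\mathscr P_b$ are then independent complex Wishart matrices. Denote their joint law by $Q_T$. In both models $\widetilde Y$ is a mixture of Cameron–Martin translates of the noise, so $P_T$ and $Q_T$ are equivalent.

Let $\mathcal H$ be the real Hilbert space of square integrable maps from $(0,\pi)$ to the Hermitian Hilbert–Schmidt operators, with inner product
$$
\langle a,a'\rangle_{\mathcal H}=\frac1{2\pi}\int_0^\pi\operatorname{tr}(a_\omega\Gamma_\omega a'_\omega\Gamma_\omega)\,d\omega .
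$$
For $a\in\mathcal H$, let $a_b$ be its average over $\bigcup_{j\in b}(\omega_j-\pi/T,\omega_j+\pi/T)$, and define the centred spectral mean
$$
Z_T(a)=T^{-1/2}\sum_b\operatorname{tr}\{a_b(\mathscr P_b-|b|\Gamma_b)\}.
$$
The traces converge in $L^2(Q_T)$. Finally, define the *kurtosis operator* $\Sigma$ on $\mathcal H$ by
$$
\langle a,\Sigma a'\rangle_{\mathcal H}=\frac1{(2\pi)^2}\int_0^\pi\!\!\int_0^\pi\sum_{x,y,x',y'}\kappa_{xyx'y'}(\omega,\omega')\,(a_\omega)_{yx}(a'_{\omega'})_{y'x'}\,d\omega\,d\omega' .
$$

**Proposition 2.1.** *Under Condition A, $\Sigma$ is self-adjoint and Hilbert–Schmidt, and $\mathrm{Id}+\Sigma\ge c\,\mathrm{Id}$ for some $c>0$.*

*Proof.* The form is real and symmetric by the symmetry of cumulants, and its kernel is square integrable. Let $a$ be continuous with finitely many nonzero matrix entries, and take any pools with $K=o(T)$. The cumulant formula for Fourier transforms [Brillinger (2001), Theorem 4.3.2] gives
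$$
\operatorname{var}_{P_T}Z_T(a)\to\langle a,(\mathrm{Id}+\Sigma)a\rangle_{\mathcal H}.
$$
The part of $Z_T(a)$ that is quadratic in the noise is uncorrelated with the rest. Its variance tends to $\sigma^4(2\pi)^{-1}\int_0^\pi\|a_\omega\|^2d\omega\ge c\|a\|_{\mathcal H}^2$. Such functions $a$ are dense in $\mathcal H$. ∎

### 2.3. The law of the pooled periodogram

Let $(a_i)$ be an orthonormal eigenbasis of $\Sigma$, with eigenvalues $\lambda_i$. For i.i.d. standard normal $Z_i$, put
$$
L_\ell=\prod_{i\le\ell}(1+\lambda_i)^{-1/2}\exp\Big\{\frac{\lambda_iZ_i^2}{2(1+\lambda_i)}\Big\}.
$$
By Proposition 2.1 and Kakutani's theorem, $L_\ell$ converges almost surely and in $L^1$ to a positive limit $L$. It is the density of $\bigotimes_iN(0,1+\lambda_i)$ with respect to $\bigotimes_iN(0,1)$.

**Theorem 2.2** (Asymptotic law of the pooled periodogram). *Assume Condition A, and let $T^\eta\le K\le T^{1-\eta}$ for some $\eta>0$. Then $\Lambda_T=dP_T/dQ_T$ is uniformly integrable under $Q_T$, and under $Q_T$*
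$$
\big(\Lambda_T,Z_T(a_1),Z_T(a_2),\dots\big)\xrightarrow{d}(L,Z_1,Z_2,\dots).
$$

The proof is completed in Section 4. Let $L_{T,\ell}$ be $L_\ell$ evaluated at $Z_i=Z_T(a_i)$. The theorem gives
$$
\lim_{\ell\to\infty}\limsup_{T\to\infty}\ \mathbb E_{Q_T}\big|\Lambda_T-\min(L_{T,\ell},\ell)\big|=0. \tag{2.1}
$$
Thus, in total variation, $P_T$ is the Whittle model reweighted by an explicit function of a few spectral means.

**Corollary 2.3.** *Under the conditions of Theorem 2.2:*

*(i) $P_T$ and $Q_T$ are mutually contiguous.*

*(ii) $d_{\rm TV}(P_T,Q_T)\to\frac12\mathbb E|L-1|$. The limit is zero if and only if $\kappa=0$ on $(0,\pi)^2$.*

*(iii) If a second signal satisfies Condition A and has the same $\mathscr F$ and $\kappa$, then the law $P_T'$ of its pooled periodogram satisfies $d_{\rm TV}(P_T,P_T')\to0$.*

*(iv) Let $S_T$ be any function of $\mathscr P$ with values in a Polish space, and suppose that $(S_T,(Z_T(a_i))_i)\xrightarrow{d}(S,(Z_i)_i)$ under $Q_T$. Then $\mathbb E_{P_T}\psi(S_T)\to\mathbb E[\psi(S)L]$ for every bounded continuous $\psi$.*

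*Proof.* Part (i) follows from uniform integrability and $L>0$. Part (ii) follows from $d_{\rm TV}(P_T,Q_T)=\frac12\mathbb E_{Q_T}|\Lambda_T-1|$. Parts (iii) and (iv) follow from (2.1), since $Q_T$ and $L_{T,\ell}$ depend only on $\mathscr F$ and $\kappa$. ∎

By (i), any rate of convergence in probability proved for a function of $\mathscr P$ in the Whittle model holds for the actual series. This includes estimators with data-driven bandwidths and posterior distributions based on the pooled Whittle likelihood. By (iv), a statistic that is asymptotically independent of the spectral means keeps its Whittle limit law.

As an example, take a scalar linear signal whose innovations have unit variance and fourth cumulant $\gamma$. Then $\kappa(\omega,\omega')=\gamma\mathscr F_\omega\mathscr F_{\omega'}$, and the only possible nonzero eigenvalue is $\lambda_1=\frac{\gamma}{2\pi}\int_0^\pi(\mathscr F_\omega/\Gamma_\omega)^2d\omega$. Asymptotically, the non-Gaussianity of the whole estimator is carried by one spectral mean.

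The proof also gives a rate when the fourth-order term is small. Write
$$
\delta_T=K^{-1/2}+(K/T)^{1/2}.
$$

**Proposition 2.4.** *Under the conditions of Theorem 2.2, consider any collection of pools containing $J$ frequencies in total. The corresponding marginals of $P_T$ and $Q_T$ are within $CJ/T+T^{o(1)}\delta_T$ in total variation. If $\kappa=0$, the first term can be omitted.*

This is proved at the end of Section 3. Taking a single pool shows that the smoothed periodogram at a fixed $\omega\in(0,\pi)$, with uniform weights and any bandwidth $T^{-\beta}$, $0<\beta<1$, is asymptotically Wishart in total variation.

## 3. Invariant functions of the fDFT

The conditions of Theorem 2.2 are assumed from now on. We write $x\prec y$, or $x=O_\prec(y)$, if $|x|\le T^{o(1)}y$. Such bounds are uniform in frequencies, tensors and the interpolation parameter, for fixed tensor orders.

### 3.1. Smoothing by the noise

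Let $\mathcal S=\{\pm1,\dots,\pm\lfloor(T-1)/2\rfloor\}$. The sets $b$ and $-b$ are called *signed pools*. Let $(e_j)$ be the standard basis of $\ell^2(\mathcal S)$, and put
$$
E_{\mathbb C}=\ell^2(\mathcal S)\otimes H_{\mathbb C},\qquad E=\{v\in E_{\mathbb C}:v_{-j}=\overline{v_j}\}.
$$
Define $U_t:H\to E$ by $(U_tx)_j=T^{-1/2}e^{-\mathrm it\omega_j}x$, so that $\|U_t\|\le1$. Then $\widetilde Y=\widetilde X+\sigma z$, where $\widetilde X=\sum_tU_tX_t$ and $z$ is standard white noise on $E$. In the Whittle model $\widetilde Y=G+\sigma z$, where $G\in E$ is Gaussian with covariance $\mathscr F_b$ at each $j\in b$.

A tensor $w\in E_{\mathbb C}^{\otimes p}$ has $p$ *slots*, and *entries* $w[k_1,\dots,k_p]\in H_{\mathbb C}^{\otimes p}$. For smooth $F$ on $E$ we write $\partial_wF=\nabla^pF(w)$, extending derivatives complex multilinearly.

The group $\mathcal G=\prod_bU(|b|)$ acts on $E$ by mixing the frequencies in each pool, with the conjugate action on $-b$. It acts diagonally on tensors. Let $\mathcal I$ be the orthogonal projection onto the invariant tensors. We call a sequence $F=F_T$ of smooth $\mathcal G$-invariant functions *admissible* if $\sup_{T,v}\|\nabla^pF(v)\|<\infty$ for every $p\ge0$. Here the norm is again the Hilbert–Schmidt norm.

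Let $f=f_T$ be a measurable function of the pooled periodogram with $|f|\le1$, regarded as a function of $\widetilde Y$. Put
$$
F(v)=\mathbb Ef(v+\sigma z). \tag{3.1}
$$
This function is invariant, and $\mathbb E_{P_T}f=\mathbb EF(\widetilde X)$, while $\mathbb E_{Q_T}f=\mathbb EF(G)$. The Cameron–Martin formula gives $\partial_wF(v)=\sigma^{-p}\mathbb E[f(v+\sigma z)\mathsf I_p(w)]$, where $\mathsf I_p$ is the multiple Wiener integral with respect to $z$. Therefore
$$
|\partial_wF|^2\le\sigma^{-2p}\sum_{\tau}\langle w,\tau w\rangle\le\sigma^{-2p}p!\,\|w\|^2, \tag{3.2}
$$
where $\tau$ runs over the permutations of the slots. In particular, $F$ is admissible.

### 3.2. Differential identities

For $j,k$ in the same signed pool, define $A_{jk}$ by $A_{jk}e_k=e_j$ and $A_{jk}e_{-j}=-e_{-k}$, the other basis vectors being sent to zero. These operators span the complexified Lie algebra of $\mathcal G$. Define
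$$
R(e_j\otimes y)=-\frac1{|b|}\sum_{k\in b}e_k\otimes A_{jk}y,\qquad j\in b. \tag{3.3}
$$
Then $R=\Pi-S$, where for $j,k$ in a signed pool $b$,
$$
\Pi(e_j\otimes e_{-j})=\frac1{|b|}\sum_{l\in b}e_l\otimes e_{-l},\qquad S(e_j\otimes e_k)=\frac1{|b|}e_k\otimes e_j,
$$
and both operators vanish on the remaining basis tensors. Thus $\Pi$ is an orthogonal projection: it replaces the entries at $(j,-j)$ by their pool averages and deletes the others. Also $\|S\|\le1/K$. Both operators commute with $\mathcal G$ and act as the identity on the $H_{\mathbb C}$ factors. Subscripts will indicate the slots on which they act.

**Lemma 3.1.** *If $F$ is admissible and $w$ has order $p\geq 1$, then*
$$
\nabla^pF(v)(w)=\sum_{\alpha=2}^p\nabla^pF(v)(R_{1\alpha}w)+\nabla^{p+1}F(v)\big(R_{1,p+1}(w\otimes v)\big). \tag{3.4}
$$
*Consequently, with $\mathcal C=p\,\mathrm{Id}-\sum_{\alpha\ne\alpha'}R_{\alpha\alpha'}$ and $\mathcal A=\sum_{\alpha\le p}R_{\alpha,p+1}$,*
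$$
\nabla^pF(v)(\mathcal Cw)=\nabla^{p+1}F(v)\big(\mathcal A(w\otimes v)\big). \tag{3.5}
$$

*Proof.* Invariance gives $\nabla F(v)(A_{jk}v)=0$. Differentiate in the direction $e_k\otimes x$ and average over $k\in b$. This gives $\nabla F(v)(h)=\nabla^2F(v)(R(h\otimes v))$ for $h=e_j\otimes x$, and hence for all $h$. Differentiating $p-1$ more times gives (3.4). For (3.5), let each slot in turn play the role of the first, and sum. ∎

The next lemma shows that an invariant function is insensitive to a change in a few observations. Define
$$
N_tv=\Big(T^{-1/2}\sum_{k\in b}e^{\mathrm it\omega_k}v_k\Big)_b,\qquad
\zeta(v)=T^{-1/4}+K^{-1/2}\Big(T^{-1/2}\|v\|+\max_t\|N_tv\|\Big),
$$
where $b$ runs over the signed pools. Note that $\|N_t\|\le(2K/T)^{1/2}$.

**Lemma 3.2.** *Let $F$ be admissible, let $w$ have order $p\ge0$, and let $h_i=U_{t_i}x_i$ with $\|x_i\|\le1$. Then*
$$
\big|\nabla^{p+r}F(v)(h_1\otimes\dots\otimes h_r\otimes w)\big|\le C_{p,r}\,\zeta(v)^r\|w\|.
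$$

*Proof.* Computing the norms of the $S$ and $\Pi$ parts separately gives, for $y\in E_{\mathbb C}$,
$$
\|R(h_1\otimes y)\|\le K^{-1/2}\big(T^{-1/2}\|y\|+\|N_{t_1}y\|\big)\le3T^{-1/2}\|y\|.
$$
We use induction on $r$, for all $p$ at once. The case $r=0$ is admissibility. Apply (3.4) with $h_1$ in the first slot. Three kinds of terms arise.

- If $R$ joins $h_1$ to $v$, one factor $h_i$ is absorbed into $w$, and the norm of $w$ is multiplied by at most $\zeta(v)$.
- If $R$ joins $h_1$ to a slot of $w$, one factor is absorbed, at a cost of $3T^{-1/2}\le3\zeta(v)$.
- If $R$ joins $h_1$ to another $h_i$, two factors are absorbed, at a cost of $3T^{-1/2}\le3\zeta(v)^2$.

The induction hypothesis applies to each term. ∎

### 3.3. The cumulant tensors and their properties

We first approximate the signal. Let $\xi_t$ be the centred version of
$$
\mathbb E\big[X_t\mathbf 1\{\|X_t\|\le m\}\mid\varepsilon_s:|s-t|\le m/2\big].
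$$
This sequence is stationary, $m$-dependent and bounded by $2m$. By Condition A and a diagonal argument, we can choose $m=T^{o(1)}$ so that three errors are $O(T^{-q})$ for every $q$: the $L^4$ norm of $X_0-\xi_0$, and the uniform distances of $\mathscr F$ and $\kappa$ from their analogues for $\xi$. Put $\widetilde\xi=\sum_tU_t\xi_t$. For admissible $F$,
$$
\mathbb EF(\widetilde X)-\mathbb EF(\widetilde\xi\,)=O(T^{-1}). \tag{3.6}
$$

Let $\mathbf c_r\in E^{\otimes r}$ be the $r$th cumulant tensor of $\widetilde\xi$. Only lags up to $(r-1)m$ contribute to it. For fixed lags, the remaining time index runs over a full period with at most $(r-1)m$ points removed. Hence, for $\mathbf k=(k_1,\dots,k_r)$,
$$
\mathbf c_r[\mathbf k]=T^{1-r/2}\,\mathbf 1\{k_1+\dots+k_r\equiv0\}\,\kappa_r^{\xi}(\mathbf k)+O_\prec(T^{-r/2}). \tag{3.7}
$$
Here congruence is modulo $T$, and $\kappa_r^\xi$ is the $r$th-order spectrum of $\xi$, which satisfies $\|\kappa^\xi_r\|\prec1$.

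Let $D=\mathbb E[G\otimes G]$, an invariant symmetric tensor, and put
$$
B_2=\mathbf c_2-D,\qquad B_r=\frac{\mathbf c_r}{(r-1)!}\quad(r\ge3),\qquad \mathfrak q=\tfrac18\Pi_{12}\Pi_{34}\mathbf c_4 .
$$
Since $\mathscr F$ is Lipschitz, (3.7) gives
$$
\|B_r[\mathbf k]\|\prec T^{-r/2}\big(1+\beta_r\mathbf 1\{k_1+\dots+k_r\equiv0\}\big),\qquad\beta_2=K,\quad\beta_r=T\ \ (r\ge3). \tag{3.8}
$$
The tensor $\mathfrak q$ is invariant. Its only nonzero entries are
$$
\mathfrak q[j,-j,k,-k]=\frac1{8T}\Big\{\frac1{|b||b'|}\sum_{j'\in b,\,k'\in b'}\kappa(\omega_{j'},\omega_{k'})+O_\prec(T^{-1})\Big\},\qquad j\in b,\ k\in b'. \tag{3.9}
$$
In particular, $\|\mathfrak q\|\le C$.

For a perfect matching $\pi$ of the slots, let $\Pi_\pi$ be the product of the projections $\Pi_{\alpha\alpha'}$ over its pairs. Lemma 6.1 shows that $\mathcal I$ is approximately $\sum_\pi\Pi_\pi$. Put $\varrho=T^{-1/2}\delta_T$.

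**Lemma 3.3.** *Let $r\ge2$, and let $u$ have order $p$.*

*(a) $\|B_r\|\prec T^{1/2}$.*

*(b) $\|\mathcal A(u\otimes B_r)\|\prec K^{-1/2}\|u\|$, where $\mathcal A$ acts on the first $p+1$ slots.*

*(c) If $\mathcal Iu=0$, then $\|\mathcal I(u\otimes B_r)\|\prec\varrho\|u\|$.*

*(d) $\|\mathcal IB_r\|\prec T^{-1/2}$ for $r\ne4$, and $\|\mathcal IB_4-\frac16\sum_\pi\Pi_\pi\mathbf c_4\|\prec K^{-1}$.*

*Proof.* Write $B_r=B^0+B^1$, where $B^0$ keeps the entries whose frequencies sum to zero. By (3.8), $\|B^1\|\prec1$. Let $B^0[k]$ be the row obtained by fixing the first frequency. It has at most $T^{r-2}$ nonzero entries, so $\|B^0[k]\|\prec1$. Different rows have disjoint supports. This proves (a).

(b) Fix a slot $\alpha$ of $u$, and let $u[k]$ be the row at that slot. For any tensor $B$, with sums over signed pools,
$$
\|\Pi_{\alpha,p+1}(u\otimes B)\|^2=\sum_b\frac1{|b|}\Big\|\sum_{k\in b}u[k]\otimes B[-k]\Big\|^2,
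$$
$$
\|S_{\alpha,p+1}(u\otimes B)\|^2=\sum_b\frac1{|b|^2}\sum_{j,k\in b}\|u[j]\|^2\|B[k]\|^2.
$$
For $B=B^0$ the summands inside the first norm are orthogonal, and both expressions are $\prec K^{-1}\|u\|^2$. For $B=B^1$ the same bound follows from the Cauchy–Schwarz inequality.

(c) By Lemma 6.1 it suffices to bound $\Pi_\pi(u\otimes B_r)$ for each matching $\pi$. Suppose that $\pi$ has $s$ pairs joining $u$ to $B_r$ and $l$ pairs within $B_r$, so that $r=s+2l$. If $s=0$ the projection vanishes, because $u$ is orthogonal to the invariant tensors.

Let $s\ge1$. Apply the internal projections first, obtaining $u'$ and $B'$ with $\|u'\|\le\|u\|$. For signed pools $\mathbf b=(b_1,\dots,b_s)$, let $B'[\mathbf b]$ be the part of $B'$ whose $s$ remaining slots lie in these pools. By the Cauchy–Schwarz inequality,
$$
\|\Pi_\pi(u\otimes B_r)\|^2\le K^{-s}\sum_{\mathbf b}\|u'[-\mathbf b]\|^2\|B'[\mathbf b]\|^2\le K^{-s}\|u\|^2\max_{\mathbf b}\|B'[\mathbf b]\|^2 .
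$$
For given frequencies in the $s$ slots, $B'$ has at most $T^l$ nonzero entries, each obeying (3.8). There are $O(K^s)$ choices of these frequencies in $\mathbf b$. Of these, $O(K^{s-1})$ sum to zero, and none does if $s=1$. Therefore
$$
K^{-s}\|B'[\mathbf b]\|^2\prec T^{-s-l}\big(1+K^{-1}\beta_r^2\,\mathbf 1\{s\ge2\}\big).
$$
We always have $s+l\ge2$, and $s+l\ge3$ if $r\ge3$ and $s\ge2$. So the right side is at most $C\{K/T^2+1/(KT)\}\le C\varrho^2$.

(d) For odd $r$ we have $\mathcal I=0$. The pool averages of the entries $B_2[j,-j]$ are $O_\prec(T^{-1})$ by the definition of $D$, which settles $r=2$. For $r=2l\ge4$, the tensor $\Pi_\pi B_r$ has at most $T^l$ nonzero entries, each of size $O_\prec(T^{1-l})$. Its norm is thus $O_\prec(T^{1-l/2})$. Now apply Lemma 6.1. ∎

### 3.4. Gaussian interpolation

Take $G$ independent of $\xi$, and let
$$
V_\theta=\sqrt\theta\,\widetilde\xi+\sqrt{1-\theta}\,G,\qquad0\le\theta\le1.
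$$

**Proposition 3.4.** *For admissible $F$, uniformly in $\theta\in[0,1]$,*
$$
\mathbb EF(V_\theta)=\mathbb EF(G)+\int_0^\theta2s\,\mathbb E\,\partial_{\mathfrak q}F(V_s)\,ds+O_\prec(\delta_T).
$$

*Proof.* Write $V=V_\theta$ and $\mu_p(w)=\mathbb E\,\partial_wF(V)$. By admissibility, $\|\mu_p\|\le C_p$.

*Step 1: the remainder of the cumulant expansion.* We have $N_t\widetilde\xi=\sum_s\gamma_{ts}\otimes\xi_s$, where
$$
\gamma_{ts}=\Big(T^{-1}\sum_{k\in b}e^{\mathrm i(t-s)\omega_k}\Big)_b,\qquad\sum_s\|\gamma_{ts}\|^2=\sum_b\frac{|b|}T\le1.
$$
Split the sum over $s$ into residue classes modulo $m+1$, each consisting of independent terms. Hoeffding's inequality in Hilbert space [Pinelis (1994)] gives $\mathbb E\|N_t\widetilde\xi\|^q\prec1$ for every $q$. Also $\|\widetilde\xi\|\le2m\sqrt T$.

The Gaussian vector satisfies $\mathbb E\|N_tG\|^2\le C$ and $\mathbb E\|G\|^2\le CT$, with corresponding bounds on all moments. The maximum over $t$ costs a factor $T^{1/q}$ in $L^q$, and $q$ is arbitrary. Since $\zeta$ is $CK^{-1/2}$-Lipschitz, for fixed $n$ and $C'$ we obtain
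$$
\mathbb E\sup_{\|v-V\|\le C'm^2}\zeta(v)^{n+1}\prec(T^{-1/4}+K^{-1/2})^{n+1}.
$$
Fix $n\ge3$, depending only on $\eta$, so that the right side is $O(T^{-2})$. By Lemma 3.2, the remainder in Lemma 6.2 is then $O_\prec(T^{-1})$ for $\varphi(v,x)=\nabla F(v)(x)$. For
$$
\varphi(v,x)=\nabla^{p+1}F(v)\big(\mathcal A(u\otimes x)\big) \tag{3.10}
$$
it is $O_\prec(T^{-1})\|u\|$.

*Step 2: $\mu_p$ is almost invariant.* Let $\nu_p$ be the supremum over $\theta$ of the norm of $\mu_p$ on the kernel of $\mathcal I$. Let $\mathcal Iw=0$. By Lemma 6.1, $w=\mathcal Cu$ with $\mathcal Iu=0$ and $\|u\|\le\|w\|$. With $\varphi$ as in (3.10), identity (3.5) gives
$$
\mu_p(w)=\sqrt\theta\,\mathbb E\varphi(V,\widetilde\xi\,)+\sqrt{1-\theta}\,\mathbb E\varphi(V,G).
$$
Apply Lemma 6.2 to the first term and Gaussian integration by parts to the second. The covariance tensors combine into $\theta\mathbf c_2+(1-\theta)D=D+\theta B_2$.

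The contribution of $D$ vanishes. Indeed, $D$ is symmetric and invariant, so $(A_{jk}\otimes\mathrm{Id})D$ is antisymmetric. By (3.3), $\mathcal A(u\otimes D)$ is then antisymmetric in its last two slots, and is annihilated by $\nabla^{p+2}F$. We are left with
$$
\mu_p(w)=\sum_{r=2}^{n+1}\theta^{r/2}\mu_{p+r}\big(\mathcal A(u\otimes B_r)\big)+O_\prec(T^{-1})\|u\|.
$$
The operator $\mathcal A$ commutes with $\mathcal I$ and has norm at most $2p$. Split each tensor on the right into its invariant part and the orthogonal remainder. Lemma 3.3(b) and (c) give
$$
\nu_p\prec\varrho+K^{-1/2}\max_{2\le r\le n+1}\nu_{p+r}.
$$
Iterate this $\lceil2/\eta\rceil$ times and use $\nu_{p'}\le C_{p'}$ at the end. Since $K^{-1/\eta}\le T^{-1}\le\varrho$, we conclude that $\nu_p\prec\varrho$ for every fixed $p$.

*Step 3: the derivative in $\theta$.* For $0<\theta<1$, Gaussian integration by parts and Lemma 6.2 give
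$$
\frac d{d\theta}\mathbb EF(V)=\frac{\mathbb E\nabla F(V)(\widetilde\xi\,)}{2\sqrt\theta}-\frac12\mu_2(D)=\frac12\sum_{r=2}^{n+1}\theta^{r/2-1}\mu_r(B_r)+\theta^{-1/2}O_\prec(T^{-1}).
$$
By Step 2 and Lemma 3.3(a), replacing $B_r$ by $\mathcal IB_r$ costs $O_\prec(T^{1/2}\varrho)=O_\prec(\delta_T)$. By Lemma 3.3(d), only $r=4$ then remains. There are three matchings of four slots, and $\mathbf c_4$ and $\mu_4$ are symmetric. Hence $\mu_4(\mathcal IB_4)=4\mu_4(\mathfrak q)+O_\prec(K^{-1})$. Integrating in $\theta$ completes the proof. ∎

*Proof of Proposition 2.4.* Let $f$ depend only on the given pools, and define $F$ by (3.1). Only the entries of $\mathfrak q$ in these pools contribute to $\partial_{\mathfrak q}F$. By (3.9), they form a tensor of norm at most $CJ/T$, and of norm $O_\prec(T^{-1})$ if $\kappa=0$. Apply (3.6) and Proposition 3.4. Since the sequence $f=f_T$ is arbitrary, this bounds the total variation distance. ∎

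## 4. Identification of the likelihood ratio

Proposition 3.4 does not close, because it expresses the mean of $F$ through that of $\partial_{\mathfrak q}F$. We apply it to all the functions $\partial_{\mathfrak q}^kF$ and solve the resulting hierarchy in the limit.

*Proof of Theorem 2.2.* Let $f_T$ be functions of $\mathscr P$ with $|f_T|\le1$. Suppose that along a subsequence, under $Q_T$,
$$
\big(f_T,Z_T(a_1),Z_T(a_2),\dots\big)\xrightarrow{d}(\Phi,Z_1,Z_2,\dots).
$$
We shall show that the $Z_i$ are i.i.d. standard normal and that, along this subsequence,
$$
\mathbb E_{P_T}f_T\to\mathbb E[\Phi L]. \tag{4.1}
$$
It suffices to prove (4.1) along a further subsequence of any given subsequence.

*Step 1: analyticity.* Define $F$ by (3.1). Each $\partial_{\mathfrak q}^kF$ is admissible. Put $g_{k,T}(u)=\mathbb E\,\partial_{\mathfrak q}^kF(V_{\sqrt u})$. Proposition 3.4 gives, uniformly on $[0,1]$,
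$$
g_{k,T}(u)=g_{k,T}(0)+\int_0^ug_{k+1,T}(s)\,ds+o(1).
$$
By the Arzelà–Ascoli theorem and a diagonal argument, we may assume that $g_{k,T}\to g_k$ uniformly for every $k$. Then $g_k'=g_{k+1}$.

To bound $g_k$, apply the first inequality in (3.2) to $w=\mathfrak q^{\otimes k}$. This tensor lies in the range of $\Pi_\pi$, where $\pi$ pairs consecutive slots. Exactly $2^{2k}(2k)!$ permutations preserve $\pi$. For any other permutation, Lemma 6.1 gives $|\langle w,\tau w\rangle|\le\|w\|^2/K$, which tends to zero. Hence
$$
|g_k|\le C^k\sqrt{(2k)!}\le(2C)^kk!.
$$
So $g_0$ is real analytic on $[0,1]$, and is determined by the numbers $g_k(0)$. By (3.6), $\mathbb E_{P_T}f_T\to g_0(1)$.

*Step 2: the Taylor coefficients.* Work under the Whittle model. Let $\Gamma$ be the covariance operator of $\widetilde Y$ on $E$. For $w$ of order $p$, let $\mathsf H(w)$ be the $p$-fold Wiener integral of $(\Gamma^{-1/2})^{\otimes p}w$ with respect to the white noise $\Gamma^{-1/2}\widetilde Y$. The Cameron–Martin formula gives
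$$
\mathbb E\,\partial_wF(G)=\mathbb E_{Q_T}[f_T\mathsf H(w)],\qquad\|\mathsf H(w)\|_{L^2}\le C_p\|w\|. \tag{4.2}
$$

For $a\in\mathcal H$, let $w_a$ be the symmetric tensor of order two with
$$
w_a[j,-j]=\tfrac12T^{-1/2}\Gamma_ba_b\Gamma_b\qquad(j\in b,\ j>0),
$$
whose entries at pairs of non-opposite frequencies vanish. Then $\mathsf H(w_a)=Z_T(a)$ and $\|w_a\|\le C\|a\|_{\mathcal H}$. Viewed as an operator, $w_a$ has norm at most $CK^{-1/2}\|a\|_{\mathcal H}$. Moreover,
$$
\operatorname{cov}_{Q_T}(Z_T(a),Z_T(a'))\to\langle a,a'\rangle_{\mathcal H}.
$$

Apply the product formula for Wiener integrals [Nourdin and Peccati (2012), Theorem 2.7.10] to $\mathsf H(w_a)\mathsf H(w_{a^1}\otimes\dots\otimes w_{a^k})$. A term in which $w_a$ shares exactly one slot with some $w_{a^i}$ is $O(K^{-1/2})$ in $L^2$, by the operator norm bound. The remaining terms give the recursion for Wick products. By induction and hypercontractivity,
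$$
\mathsf H(w_{a^1}\otimes\dots\otimes w_{a^k})-{:}Z_T(a^1)\cdots Z_T(a^k){:}\ \longrightarrow0\quad\text{in }L^2, \tag{4.3}
$$
where the Wick product is formed with the covariance $\langle\cdot,\cdot\rangle_{\mathcal H}$. Taking expectations shows that the joint moments of the $Z_T(a_i)$ converge to those of i.i.d. standard normal variables.

By the definition of $\Sigma$, we have $\kappa=\sum_i\lambda_i(\Gamma a_i\Gamma)\otimes(\Gamma a_i\Gamma)$ in $L^2((0,\pi)^2)$. Averaging over pools is a contraction in $L^2$, and $\kappa$ and $\omega\mapsto\Gamma_\omega$ are continuous. Thus (3.9), with the symmetry of $\mathbf c_4$ for negative frequencies, gives
$$
\lim_{\ell\to\infty}\limsup_{T\to\infty}\Big\|\mathfrak q-\frac12\sum_{i\le\ell}\lambda_i\,w_{a_i}\otimes w_{a_i}\Big\|=0.
$$
Combining this with (4.2) and (4.3), we get
$$
g_k(0)=\lim_{\ell\to\infty}\mathbb E\Big[\Phi\ {:}\Big(\frac12\sum_{i\le\ell}\lambda_iZ_i^2\Big)^k{:}\Big]. \tag{4.4}
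$$

*Step 3: summation.* Let $\rho_u$ be the density of $\bigotimes_{i\le\ell}N(0,1+u\lambda_i)$, and put
$$
\phi_\ell(u)=\int\mathbb E[\Phi\mid(Z_1,\dots,Z_\ell)=x]\,\rho_u(x)\,dx.
$$
We have $\partial_u^k\rho_u=(\frac12\sum_{i\le\ell}\lambda_i\partial_i^2)^k\rho_u$. Therefore $\phi_\ell^{(k)}(0)$ is the expectation in (4.4). By the Cauchy–Schwarz inequality and Proposition 2.1,
$$
|\phi_\ell^{(k)}(u)|\le\sqrt{(2k)!}\,\Big(\frac14\sum_i\frac{\lambda_i^2}{(1+u\lambda_i)^2}\Big)^{k/2}\le C^kk!,
$$
uniformly in $\ell$ and $u\in[0,1]$. Every limit point of $(\phi_\ell)$ in $C^\infty[0,1]$ is therefore analytic and has the same Taylor coefficients at zero as $g_0$. Hence $\phi_\ell\to g_0$, and
$$
g_0(1)=\lim_\ell\mathbb E[\Phi L_\ell]=\mathbb E[\Phi L].
$$
This proves (4.1).

*Step 4: conclusion.* If $Q_T(A_T)\to0$ along a subsequence, then (4.1) with $f_T=\mathbf 1_{A_T}$ gives $P_T(A_T)\to0$ along it. So $\Lambda_T$ is uniformly integrable.

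Let $(\Lambda,Z_1,Z_2,\dots)$ be any subsequential limit in law of $(\Lambda_T,Z_T(a_1),Z_T(a_2),\dots)$. Apply (4.1) to $f_T=\psi(\Lambda_T,Z_T(a_1),\dots,Z_T(a_\ell))$, where $\psi$ is continuous and $|\psi|\le1$. Since $\mathbb E_{P_T}f_T=\mathbb E_{Q_T}[f_T\Lambda_T]$, uniform integrability yields
$$
\mathbb E[\psi(\Lambda,Z_1,\dots,Z_\ell)\,(\Lambda-L)]=0.
$$
This holds for all $\ell$ and $\psi$, and $\Lambda-L$ is a function of $(\Lambda,Z_1,Z_2,\dots)$. Hence $\Lambda=L$ almost surely. ∎

## 5. Weak dependence, noise and discrete observation

Condition A is a form of the approximability condition of Hörmann and Kokoszka (2010). It holds for linear processes with rapidly decaying coefficients and for contracting nonlinear autoregressions, when the innovations have all moments. The distribution of the signal may be discrete.

The noise cannot be dropped in infinite dimensions, even for Gaussian curves. Let $\sigma=0$ and $X_t=\varepsilon_t+\varepsilon_{t-1}/2$, where $\varepsilon_t$ is Gaussian with covariance $A$ of infinite rank. Then
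$$
\mathbb E\widetilde X_j\widetilde X_j^*=\{5/4+(1-1/T)\cos\omega_j\}A,\qquad\mathscr F_{\omega_j}=(5/4+\cos\omega_j)A.
$$
In an eigenbasis of $A$, the standardised diagonal entries of $\mathscr P_b$ are i.i.d. under both models. Their means differ whenever $\sum_{j\in b}\cos\omega_j\ne0$. By the law of large numbers, $P_T$ and $Q_T$ are then mutually singular.

The noise need not be white in the original coordinates. If it has covariance operator $A$, the theorem applies whenever $A^{-1/2}X_t$ satisfies Condition A. Curves recorded on a fixed grid of $d$ points, with independent Gaussian errors, correspond to $H=\mathbb R^d$. In that case the errors may also be any stationary Gaussian series with a smooth positive definite spectral density. Such a series is the sum of a white noise and an independent series satisfying Condition A.

Smooth weight functions are covered by approximation. Consider the estimator of Panaretos and Tavakoli (2013), with a Lipschitz weight function and bandwidth $B_T\ge K/T$, applied to the data after a Hilbert–Schmidt smoothing operator. Making its weights constant on each pool changes it by $O(K/(TB_T))$ in mean nuclear norm at each frequency. If $TB_T$ grows polynomially and $K=T^\eta$ with $\eta$ small, this is negligible compared with its fluctuations, which have order $(TB_T)^{-1/2}$.

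Our argument does not cover pools of bounded or subpolynomial size, nor noise-free series in finite dimensions.

## 6. Background results and technical statements

We use two classical facts about $U(n)$; see Goodman and Wallach (2009). First, the invariant tensors in a product of copies of $\mathbb C^n$ and its dual are spanned by complete contractions. Second, let $E_{jk}$ be the matrix units. The Casimir element $\sum_{j,k}E_{jk}E_{kj}$ acts on the irreducible representation with integer highest weight $\ell_1\ge\dots\ge\ell_n$ as the scalar
$$
\sum_i\ell_i^2+\sum_{i<j}(\ell_i-\ell_j).
$$
This scalar is at least $n$ unless all the $\ell_i$ vanish.

**Lemma 6.1** (Invariant tensors). *Fix the order $p$.*

*(a) The operator $\mathcal C$ is self-adjoint, vanishes on the invariant tensors, and is at least the identity on their orthogonal complement.*

*(b) If $p$ is odd, then $\mathcal I=0$. If $p$ is even, then $\|\Pi_\pi\Pi_{\pi'}\|\le1/K$ for distinct matchings, and for large $K$,*
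$$
\|\mathcal Iu\|^2\le2\sum_\pi\|\Pi_\pi u\|^2,\qquad\Big\|\mathcal Iu-\sum_\pi\Pi_\pi u\Big\|\le\frac{C_p}K\|\mathcal Iu\|.
$$

*Proof.* All the operators act on the frequency indices only, so we may work in $\ell^2(\mathcal S)^{\otimes p}$.

(a) Summing over positive pools, direct calculation gives
$$
\sum_b\frac1{|b|}\sum_{j,k\in b}A_{jk}A_{kj}=\mathrm{Id},\qquad\sum_b\frac1{|b|}\sum_{j,k\in b}A_{jk}\otimes A_{kj}=-R.
$$
Hence $\mathcal C$ is the sum over $b$ of the Casimir element of $U(|b|)$ divided by $|b|$. The second fact above proves the claim.

(b) The case of odd $p$ follows from $-\mathrm{Id}\in\mathcal G$. On the range of $\Pi_{12}$, the projection $\Pi_{13}$ multiplies norms by $1/|b|$ when the first slot is in $b$ and the third in $-b$, and vanishes otherwise. Two distinct matchings give some slot different partners, so $\|\Pi_\pi\Pi_{\pi'}\|\le1/K$.

Let $\mathcal J$ be the summation map on the orthogonal direct sum of the ranges of the $\Pi_\pi$. By the first fact above, its range is the space of invariant tensors. We have $\mathcal J^*\mathcal J=\mathrm{Id}+O(1/K)$. Therefore $\mathcal J\mathcal J^*=\sum_\pi\Pi_\pi$ has spectrum in $1+O(1/K)$ on that space, and vanishes on its orthogonal complement. Both inequalities follow. ∎

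**Lemma 6.2** (Cumulant expansion). *Let $\xi_t$ be centred, $m$-dependent and bounded by $2m$. Let $V=a\widetilde\xi+G'$, where $0\le a\le1$ and $G'$ is independent of $\xi$. Let $\varphi(v,x)$ be linear in $x$ and smooth in $v$, with derivatives of each order bounded by a constant times $\|x\|$. Then*
$$
\mathbb E\varphi(V,\widetilde\xi\,)=\sum_{q=1}^n\frac{a^q}{q!}\,\mathbb E\,\nabla_v^q\varphi(V,\cdot)[\mathbf c_{q+1}]+\mathrm{Rem},
$$
*where the first slot of $\mathbf c_{q+1}$ is inserted in the linear argument, and*
$$
|\mathrm{Rem}|\le C_nT\,m^{2n+3}\ \mathbb E\sup\big|\nabla_v^{n+1}\varphi(v,h_0)(h_1,\dots,h_{n+1})\big|.
$$
*The supremum is over $\|v-V\|\le C_nm^2$ and $h_i=U_{t_i}x_i$ with $\|x_i\|\le1$.*

*Proof.* Fix $t$, and put
$$
x=U_t\xi_t,\qquad y=\sum_{|s-t|\le(n+1)m}U_s\xi_s,\qquad V'=V-ay,
$$
with $s$ restricted to the sample. For $q\le n$, let $\mathbf k_q$ be the joint cumulant tensor of $x$ and $q$ copies of $y$. By $m$-dependence it is unchanged if $y$ is replaced by $\widetilde\xi$. So these tensors sum over $t$ to $\mathbf c_{q+1}$.

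Let $\Psi$ be a bounded function of $V'$, and let $k\le n$. The joint cumulant of $\xi_t,\xi_{s_1},\dots,\xi_{s_k}$ and $\Psi$ vanishes. To see this, join times at distance at most $m$. The component of $t$ in $\{t,s_1,\dots,s_k\}$ lies within $nm$ of $t$, so the corresponding variables are independent of the others and of $V'$. The moment–cumulant formula therefore gives, up to symmetrisation of the last $k$ slots,
$$
\mathbb E[\Psi\,x\otimes y^{\otimes k}]=\sum_{q=1}^k\binom kq\,\mathbf k_q\otimes\mathbb E[\Psi\,y^{\otimes(k-q)}].
$$
Apply this to the coordinates of $\nabla_v^k\varphi(V',\cdot)$. It shows that the two functions
$$
s\mapsto\mathbb E\varphi(V'+sy,x),\qquad s\mapsto\sum_{q=1}^n\frac{s^q}{q!}\,\mathbb E\,\nabla_v^q\varphi(V'+sy,\cdot)[\mathbf k_q]
$$
have the same Taylor polynomial of degree $n$ at zero.

Expand the first function to order $n$, and the $q$th expectation in the second to order $n-q$, and set $s=a$. Every remainder involves $\nabla_v^{n+1}\varphi$ at a point within $\|y\|\le C_nm^2$ of $V$. It is evaluated on $x$ and $y$, or on the independent copies of them that occur when $\mathbf k_q$ is written in terms of moments. Now $x$ is a vector $U_tx'$ with $\|x'\|\le2m$, and $y$ is a sum of at most $C_nm$ vectors of this kind. Summing over $t$ gives the bound. ∎
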